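\documentclass[aps,11pt,notitlepage,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\unit}[1]{\;\mathrm{#1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Pole differences of the charged and neutral rho-meson family in the presence of photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differences of the $\rho^\pm$ and $\rho^0$ parameters are of order $\alpha$, and at this order the spectra of $e^+e^-\to\pi^+\pi^-(\gamma)$ and $\tau^-\to\pi^-\pi^0\nu_\tau(\gamma)$ have different analytic structures. We derive the complete singular part of their ratio at each member of the $\rho$-meson family, without a form factor model and without an expansion in the width. It consists of a pole, whose residue is the parameter difference, and a universal logarithm, which an explicit transformation of the $\tau$ data removes.

The resonance logarithm in the most recent calculation of the virtual corrections to the $\tau$ decay is shown to cancel almost completely against the photon couplings of the $\rho^\pm$: its coefficient falls from $1.98$ to $-0.03$. In a Breit-Wigner fit with any symmetric weight, the uncancelled logarithm raises the width by at least $0.33\unit{MeV}$, and omitting the long-distance correction raises it by at least $0.39\unit{MeV}$. Published fits which are free of both biases give the pole differences $M_{\rho^\pm}-M_{\rho^0}=(0.31\pm0.58)\unit{MeV}$ and $\Gamma_{\rho^\pm}-\Gamma_{\rho^0}=(0.62\pm0.92)\unit{MeV}$.
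\end{abstract}

\maketitle

\section{Introduction and motivation}\label{sec:intro}

If isospin were exact, the charged and neutral members of each $\rho$ triplet would share one pole $t_n=(M_n-i\Gamma_n/2)^2$, $n=\rho,\rho',\rho''$. Their splitting is sought by comparing the electromagnetic (EM) pion form factor (FF) from $e^+e^-$ annihilation with the weak pion FF from $\tau$ decay. Throughout, $\Delta$ means charged minus neutral.

Barto\v s et al.~\cite{Bartos} fitted both FFs with one unitary and analytic model and obtained the pole differences $\Delta M_\rho=(3.37\pm1.06)\unit{MeV}$ and $\Delta\Gamma_\rho=(-4.66\pm0.85)\unit{MeV}$. With many more data, Davier, Malaescu and Zhang \cite{DMZ} found $(0.30\pm0.53)\unit{MeV}$ and $(0.58\pm1.04)\unit{MeV}$ for the differences of the Gounaris-Sakurai (GS) parameters \cite{GS}. The charged pole alone has recently been located with errors of $0.63\unit{MeV}$ in the mass and $0.80\unit{MeV}$ in the width \cite{HNR}. A vector-dominance calculation predicts $\Delta\Gamma_\rho=(0.53\pm0.22)\unit{MeV}$ \cite{FLT}; see also \cite{BLR}.

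At this accuracy the treatment of photons in the $\tau$ decay matters, and three treatments are in use. No long-distance correction is applied in \cite{Bartos,HNR}. In \cite{DMZ} the data are divided by a factor $G_{\rm EM}$ whose virtual part is that of point-like pions \cite{CEN,FFLT}. The most advanced $G_{\rm EM}$, by Colangelo, Cottini, Hoferichter and Holz \cite{CCHH1,CCHH2}, has the FF inside the $\tau$-pion loop and differs markedly from the older one at the $\rho$ peak. In this paper we determine which correction leaves a function with a pole at the position of the charged resonance, and by how much the other choices displace the fitted parameters.

The method comes from the theory of non-factorizable corrections for the $W$ boson and the top quark \cite{FKM,MY,BBC,CKSS,DS}. The separation into production and decay currents, and the cancellations between real and virtual interference for a narrow resonance, are due to those works. The radiative tail of a narrow peak is familiar from the $Z$ boson \cite{Cahn}, and real emission from a broad $\rho^\pm$ was treated in \cite{LT,CEN}. What we add is the result for the broad and overlapping $\rho$-meson family, Eqs.~(\ref{eq:main}), (\ref{eq:hat}) and (\ref{eq:ratio}), the virtual logarithms absent from the existing $G_{\rm EM}$, Eqs.~(\ref{eq:kappa}) and (\ref{eq:gav}), and the consequences for the parameter differences. No new fit is made. The numbers below are evaluations of closed formulae with published input.

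\section{Analytic pion FF in the presence of photons}\label{sec:ff}

Let $F(t)$ be the pion FF in the isospin limit, and put $\bar F(t)=F(t^*)^*$. The function $S=F\bar F$ equals $|F|^2$ on the real axis. When it is continued downwards, $F$ passes to an unphysical sheet, while $\bar F$ stays regular. We denote by $S_e$ and $S_\tau$ the photon-inclusive spectra divided by their lowest-order kinematical factors, so that both reduce to $S$ in the isospin limit. In $S_e$ the variable $t$ is the squared mass of the whole $\pi^+\pi^-(\gamma)$ state, with initial-state radiation removed. In $S_\tau$ it is the squared mass of the $\pi^-\pi^0$ pair. All equations hold to first order in $\alpha$ and $m_d-m_u$, and a displaced pole is understood to be expanded to this order.

We make the usual assumptions of resonance theory.
\begin{itemize}
\item[(i)] $F$ is analytic in the upper half-plane and falls like a power at infinity. Its continuation has a simple pole, $F\simeq r_n/(t-t_n)$, and $\bar F(t_n)\neq0$.
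\item[(ii)] The strong amplitudes with additional EM currents can be continued in the same way. Their resonance poles are simple in each invariant and have factorizing residues, and no unrelated singularity coincides with $t_n$.
\item[(iii)] The behavior of the photon integrals for $t\to t_n$ is given by the expansion by regions \cite{BS,CKSS}.
\end{itemize}
The expansion parameter is the distance from the complex pole,
\begin{equation}
\delta=\frac{t-t_n}{2\sqrt t},
\end{equation}
so $\Gamma_n/M_n$ need not be small. All charged particles are massive, and the regions of the photon momentum $k$ are the hard one, $k\gg\delta$, and the soft one, $k\sim\delta$.

In the hard region every propagator containing $k$ is expanded in powers of $\delta$. At most two resonance propagators do not contain $k$, one before and one after the photon loop. The hard region therefore gives a Laurent series with at most a double pole. By (ii), the coefficient of the double pole is $r_n$ times a self-energy which does not depend on the production or the decay. It defines the displaced position, $t_n^0$ or $t_n^\pm$. The simple pole changes the residue. Hard real photons give at most a simple pole, and quark mass insertions have the same structure as hard loops.

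In the soft region the measure $d^4k/k^2$ counts as $\delta^2$. Attaching one end of the photon to a charged external particle or to the resonance adds a propagator of order $1/\delta$. Graphs with both ends attached in this way, and with the vertices taken at $k=0$, are thus of the same order in $\delta$ as the lowest-order amplitude. All other soft terms lose at least one power of $\delta$. They include magnetic and quadrupole couplings, charge radii, transitions to other hadrons, and emission from the production and decay vertices. In the spectra these terms are at most $O(\ln\delta)$, compared with the leading $1/\delta$.

\section{Description of the EM pion FF spectrum}\label{sec:em}

The neutral resonance has no photon vertex at $k=0$. The leading soft virtual photons are then attached only to the final pions, and their momentum does not pass through the resonance propagator. If a real photon is emitted by the hadrons, the pion pair has $C=+1$, so the $\rho$ poles occur only in the total invariant $t$, which is fixed. The interference with initial-state radiation and the two-photon exchange are odd under $\pi^+\leftrightarrow\pi^-$ and drop out of the total cross section. Hence
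\begin{equation}\label{eq:neutral}
S_e(t)=\frac{c_n^0}{t-t_n^0}+O(\ln\delta)
\end{equation}
with a constant $c_n^0$, and a pole model is appropriate for the neutral family. The position $t_n^0$ contains the shift due to $\rho^0\to\gamma^*\to\rho^0$ unless the vacuum polarization has been removed from the data. The $\omega$ meson gives a separate pole, which a fit has to include.

\section{Description of the weak pion FF spectrum}\label{sec:weak}

Let $P$ be the momentum of the pion pair, $P^2=t$. Let $u$, $v=P/\sqrt t$ and $w$ be the four-velocities of the $\tau$, of the pair and of the $\pi^-$, and let $\omega=v\cdot k$. For two velocities with $a\cdot b=\cosh\chi_{ab}$ we put
\begin{equation}
K_{ab}=\int_0^1\frac{a\cdot b\;dz}{[za+(1-z)b]^2}=\chi_{ab}\coth\chi_{ab},\qquad K_{aa}=1 .
\end{equation}
Combining the denominators with the parameter $z$ and integrating over the photon direction gives, for any function $\phi$,
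\begin{equation}\label{eq:ang}
e^2\int\frac{d^3k}{(2\pi)^32\omega}\,\frac{a\cdot b}{(a\cdot k)(b\cdot k)}\,\phi(\omega)
=\frac{\alpha}{\pi}K_{ab}\int\frac{d\omega}{\omega}\,\phi(\omega).
\end{equation}
In terms of order $\alpha$ the pion masses may be set equal. Then $\chi_{uv}=\ln(m_\tau/\sqrt t)$ and $\tanh\chi_{vw}=\sigma=(1-4m_\pi^2/t)^{1/2}$. We calculate for real $t$ and continue afterwards.

We begin with real emission and write $x=2P\cdot k=2\sqrt t\,\omega$. Apart from $e$ and the lowest-order spin structure, the leading terms of the amplitude are
\[
-\frac{u^\mu}{u\cdot k}\,\frac{r_n}{t-t_n}+\frac{w^\mu}{w\cdot k}\,\frac{r_n}{t+x-t_n}+\frac{V^\mu}{(t-t_n)(t+x-t_n)} .
\]
The last term is the emission from the resonance, and $V^\mu$ does not depend on $k$. The contraction with $k_\mu$ must vanish. This gives $k\cdot V=r_nx$, that is, $V^\mu=2r_nP^\mu$. Whatever its width, the resonance thus couples to a soft photon as a unit charge, and by (ii) the same vertex enters the loops. The amplitude is the pole part of
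\begin{equation}\label{eq:low}
F(t)\,J_P^\mu+F(t+x)\,J_D^\mu,\qquad
J_P=\frac{v}{v\cdot k}-\frac{u}{u\cdot k},\qquad
J_D=\frac{w}{w\cdot k}-\frac{v}{v\cdot k}.
\end{equation}
With the full $F$, this form has the correct leading soft behavior at all poles simultaneously. With $F$ replaced by $\bar F$ it also reproduces the $1/k$ term \cite{Low} of the conjugate amplitude, which is all that is needed of that amplitude near $t_n$. By Eq.~(\ref{eq:ang}), real photons add to the spectrum
\begin{equation}\label{eq:real}
\frac{\alpha}{\pi}\int\frac{dx}{x}\Big\{2(K_{uv}-1)S(t)+2(K_{vw}-1)S(t+x)
+\gamma\big[F(t+x)\bar F(t)+\bar F(t+x)F(t)\big]\Big\},
\end{equation}
where the interference $-J_P\cdot J_D$ has produced the coefficient
\begin{equation}\label{eq:gamma}
\gamma=K_{uw}-K_{uv}-K_{vw}+1 .
\end{equation}

There are four leading soft loops in which $k$ passes through the resonance. Relative to the lowest order, each equals $-ie^2\int d^4k\,(2\pi)^{-4}N/(k^2+i0)$. With $g=\delta/(\delta+v\cdot k)$ and $+i0$ in every linear denominator,
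\begin{align}
N_{\tau\pi}&=\frac{u\cdot w}{(u\cdot k)(w\cdot k)}\,g,\nonumber\\
N_{\tau\rho}&=\frac{u\cdot v}{(u\cdot k)(\delta+v\cdot k)}=\frac{u\cdot v}{(u\cdot k)(v\cdot k)}\,(1-g),\nonumber\\
N_{\rho\pi}&=\frac{v\cdot w}{(\delta+v\cdot k)(w\cdot k)}=\frac{v\cdot w}{(v\cdot k)(w\cdot k)}\,(1-g),\nonumber\\
N_{\rho\rho}&=\frac{1}{\delta\,(\delta+v\cdot k)}=\frac{1}{\delta\;v\cdot k}-\frac{1-g}{(v\cdot k)^2}.\label{eq:loops}
\end{align}
The term proportional to $1/\delta$ belongs to the displacement of the pole. The other terms without $g$ do not depend on $\delta$ and, like the self-energies of the external particles, change only the residue. The terms with $g$ add up to $-g\,J_P\cdot J_D$.

For real $t$ one has ${\rm Im}\,\delta>0$, so in the rest frame of the pair all linear denominators vanish in the lower half of the $k^0$ plane. Closing the contour above picks up only the photon pole $k^0=-|\mathbf k|$, with the factor $-i/(2|\mathbf k|)$. After $k\to-k$ we have $g=\delta/(\delta-\omega)$, which turns $r_n/(t-t_n)$ into $r_n/(t-x-t_n)$. By Eq.~(\ref{eq:ang}), the virtual correction to the amplitude is therefore
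\begin{equation}\label{eq:virt}
-\frac{\alpha}{\pi}\,\gamma\int\frac{dx}{x}\,F(t-x)
=-\frac{\alpha}{\pi}\,\gamma\,F(t)\ln(t_n-t)+\dots,
\end{equation}
where the omitted terms are less singular.

The infrared logarithm in Eq.~(\ref{eq:real}) has the coefficient $2(K_{uv}-1)+2(K_{vw}-1)+2\gamma=2(K_{uw}-1)$, and cancels against the virtual one as usual. The choice of the upper limits affects only the hard terms. Since $F$ falls at infinity, the integrals proportional to $\gamma$ may be extended to $x=\infty$. By (i), $F$ obeys the dispersion relation
\begin{equation}\label{eq:disp}
\int_0^\infty\frac{dx}{x}\,\big[F(t+x)-F(t-x)\big]
={\rm P}\!\!\int_{-\infty}^{\infty}\frac{F(t')\,dt'}{t'-t}=i\pi F(t),
\end{equation}
and $\bar F$ obeys the same relation with $-i\pi$. The real and virtual terms proportional to $\gamma$ then sum to $(\alpha/\pi)\gamma\,(i\pi-i\pi)F\bar F=0$. This holds at every decay angle and for any number of overlapping resonances.

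Only the second term of Eq.~(\ref{eq:real}) is left to distort the spectrum. With a fixed real $t_1$ above the region of interest, we obtain
\begin{equation}\label{eq:main}
S_\tau(t)=S_\pm(t)+\beta(t)\int_t^{t_1}dt'\,\frac{S(t')-S(t)}{t'-t},\qquad
\beta(t)=\frac{2\alpha}{\pi}\Big[\frac{1}{2\sigma}\ln\frac{1+\sigma}{1-\sigma}-1\Big],
\end{equation}
where $S_\pm=c_n^\pm/(t-t_n^\pm)+O(\ln\delta)$ near each $t_n$, just as in Eq.~(\ref{eq:neutral}). A pole term $c/(t-t_n)$ of $S$ contributes to the integral
\begin{equation}\label{eq:log}
-\frac{c}{t-t_n}\int_t^{t_1}\frac{dt'}{t'-t_n}=\frac{c}{t-t_n}\,\ln\frac{t-t_n}{t_1-t_n},
\end{equation}
and the rest of $S$ contributes a function regular at $t_n$. The measured $\tau$ spectrum thus has a branch point at each resonance. Solving Eq.~(\ref{eq:main}) to first order gives
\begin{equation}\label{eq:hat}
S_\pm(t)=S_\tau(t)-\beta(t)\int_t^{t_1}dt'\,\frac{S_\tau(t')-S_\tau(t)}{t'-t}.
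\end{equation}
For $t_1<m_\tau^2$ the right-hand side contains only measured quantities. This is the function whose leading singularities are poles at $t_n^\pm$.

\section{Description of existing fits}\label{sec:fits}

The factors $G_{\rm EM}$ of \cite{CEN,FFLT,CCHH1,CCHH2} use gauge-invariant amplitudes for real emission, with the soft limit (\ref{eq:low}). Their singular parts differ in the coefficient of the virtual logarithm (\ref{eq:virt}). For point-like loops \cite{CEN,FFLT} it is zero.

The dispersive calculation keeps the $\tau$-pion box and adds the other loops as a constant fixed at zero momentum transfer, see Eq.~(10) of \cite{CCHH1}. In our notation, the singular part of the box given in Eqs.~(4.14)--(4.19) of \cite{CCHH2} is
\begin{equation}\label{eq:box}
\frac{\alpha}{\pi}K_{uw}\,\frac1\pi\int dt'\,\frac{{\rm Im}F(t')}{t'-t}\,\ln\frac{t'}{t'-t}.
\end{equation}
If the spectral representation of $F$ is inserted in the $K_{uw}$ term of Eq.~(\ref{eq:virt}), the same $\ln(t'-t)$ appears with the same sign and coefficient. This checks our $N_{\tau\pi}$. The other three loops of Eq.~(\ref{eq:loops}), which are required by charge conservation, are absent from Eq.~(\ref{eq:box}). The coefficient of the box exceeds the complete one by
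\begin{equation}\label{eq:kappa}
\kappa=K_{uw}-\gamma=K_{uv}+K_{vw}-1 .
\end{equation}
Since $\kappa$ does not depend on the decay angle, the missing terms can be assigned to the isospin breaking of the FF itself, which \cite{CCHH1,CCHH2} leave open. The FF so defined, however, carries the factor $1+(\alpha\kappa/\pi)\ln(t_n-t)$, and cannot be described by a shift of the mass and width.

We next average $\gamma$ over the angle $\theta$ between the $\tau$ and the $\pi^-$ in the rest frame of the pair. Let $\mathbf b_u$, $\mathbf b_w$ be their three-velocities, $\mathbf n$ the photon direction, and $\varphi_a=\ln(1-\mathbf b_a\cdot\mathbf n)$. The transverse parts of $\omega J_P$ and $\omega J_D$ are the gradients $\nabla\varphi_u$ and $-\nabla\varphi_w$ on the unit sphere. If $d_l^a$ are the Legendre coefficients of $\varphi_a$, partial integration and the addition theorem give
\begin{equation}
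\gamma=-\int\frac{d\Omega}{4\pi}\,\nabla\varphi_u\cdot\nabla\varphi_w
=-\sum_{l\geq1}\frac{l(l+1)}{2l+1}\,d_l^u\,d_l^w\,P_l(\cos\theta).
\end{equation}
The decay distribution is proportional to $t+(m_\tau^2-t)\cos^2\theta$. Hence $\av{P_2}=\frac25(m_\tau^2-t)/(m_\tau^2+2t)$, and the other $\av{P_l}$ with $l\geq1$ vanish. An elementary integration gives $d_2^a=\frac52\int_{-1}^1dz\,P_2(z)\ln(1-z\tanh\chi_{av})=-\frac52q_a$, and we arrive at
\begin{equation}\label{eq:gav}
\av{\gamma}=-3\,q_uq_w\,\frac{m_\tau^2-t}{m_\tau^2+2t},\qquad
q_a=\frac13-\frac{K_{av}-1}{\sinh^2\chi_{av}} .
\end{equation}
At $\sqrt t=761\unit{MeV}$ one has $K_{uv}=1.229$, $K_{vw}=1.785$, $q_u=0.081$ and $q_w=0.211$, so that
\begin{equation}\label{eq:num}
\av{K_{uw}}=1.98,\qquad\kappa=2.01,\qquad\av{\gamma}=-0.03,\qquad\beta=3.65\times10^{-3}.
\end{equation}

To translate these coefficients into MeV, we specialize to the $\rho(770)$ and, from here on only, keep the leading order in $\Gamma/M$ in the terms of order $\alpha$. The counting of Sec.~\ref{sec:ff} then holds on the real axis with $\delta\sim\Gamma$, and $S\propto1/(1+\xi^2)$ with $\xi=2(\sqrt t-M)/\Gamma$. Let $h(\xi)$ be the relative distortion left in the spectrum, up to a constant. Equations (\ref{eq:main}) and (\ref{eq:virt}) give
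\begin{equation}\label{eq:h}
h=\begin{cases}
\beta\,\big[-\frac{\pi}{2}\xi+\xi\arctan\xi+\frac12\ln(1+\xi^2)\big] & \text{without a correction},\\[2pt]
-(\alpha/\pi)\av{\gamma}\ln(1+\xi^2) & \text{with point-like loops},\\[2pt]
(\alpha/\pi)\,\kappa\ln(1+\xi^2) & \text{with the dispersive box}.
\end{cases}
\end{equation}

Consider a least-squares fit of the normalization, mass and width, with an even weight $p(\xi)\geq0$ on the squared relative residuals. Put $\eta=\xi^2/(1+\xi^2)$. Shifts $\delta M$ and $\delta\Gamma$ change the logarithm of the model by $4\xi(1+\xi^2)^{-1}\delta M/\Gamma+2\eta\,\delta\Gamma/\Gamma$. The odd and even parts decouple, and the normal equations give
\begin{equation}\label{eq:bias}
\frac{\delta M}{\Gamma}=\frac{\av{h\,\xi/(1+\xi^2)}_p}{4\av{\eta(1-\eta)}_p},\qquad
\frac{\delta\Gamma}{\Gamma}=\frac{{\rm Cov}_p(\eta,h)}{2\,{\rm Var}_p\,\eta}.
\end{equation}
For two independent points drawn with the weight $p$, the ratio ${\rm Cov}/{\rm Var}$ equals $\av{(\eta-\eta')(h-h')}/\av{(\eta-\eta')^2}$. It is therefore not less than the smallest slope of the even part of $h$ as a function of $\eta$. The slope of $\ln(1+\xi^2)$ is $1+\xi^2\geq1$. The slope of $\xi\arctan\xi$ is at least as large, because $\arctan\xi\geq\xi/(1+\xi^2)$ for $\xi\geq0$. For the mass we use $\av{\eta}_p\geq\av{\eta(1-\eta)}_p$. Thus, for every such weight,
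\begin{equation}\label{eq:bounds}
\delta M\leq-\frac{\pi}{8}\beta\Gamma,\quad\delta\Gamma\geq\frac34\beta\Gamma\quad\text{(no correction)},\qquad
\delta\Gamma\geq\frac{\alpha\kappa}{2\pi}\,\Gamma\quad\text{(dispersive box)}.
\end{equation}

As an example take counting errors, $p\propto1/(1+\xi^2)$, in the window $|\xi|\leq2$, that is, from about $0.62$ to $0.90\unit{GeV}$. The substitution $\xi=\tan\vartheta$ makes the weight uniform, and one finds $\av{\eta}_p=0.3194$, $\av{\eta^2}_p=0.1673$, ${\rm Cov}_p(\eta,\ln(1+\xi^2))=0.1145$ and ${\rm Cov}_p(\eta,\xi\arctan\xi)=0.1456$. The resulting shifts are listed in Tab.~\ref{table:1}. They refer to three-parameter fits of the kind made in \cite{DMZ}. The more flexible fits of \cite{Bartos,HNR} would have to be repeated with Eq.~(\ref{eq:hat}).

\begin{table}[tb]
\caption{Fitted minus true $\rho^\pm$ parameters in MeV, at leading order in $\Gamma/M$ and for $\Gamma=143\unit{MeV}$.}
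\label{table:1}
\renewcommand{\tabcolsep}{0.6pc}
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{lccc}
\hline
Treatment of photons & $\delta M$ (example) & $\delta\Gamma$ (example) & Any even weight\\
\hline
No long-distance correction & $-0.43$ & $+0.81$ & $\delta M\leq-0.20$, $\delta\Gamma\geq0.39$\\
Dispersive box \cite{CCHH1,CCHH2} & $0$ & $+0.59$ & $\delta\Gamma\geq0.33$\\
Point-like loops \cite{CEN,FFLT} & $0$ & $+0.01$ & $1.5\%$ of the preceding row\\
Eq.~(\ref{eq:hat}) & $0$ & $0$ & $0$\\
\hline
\end{tabular}
\end{table}

Of the three existing treatments, only the one with point-like loops leaves a pole to good accuracy, and the reason is the smallness of $\av{\gamma}$. The fits of \cite{DMZ} use this treatment, include the $\omega$, and have the same form in both channels. They can therefore be continued to the poles. Let $m$ and $\tilde\Gamma$ be the GS parameters and $y=t/m^2$. Put $\epsilon=4\mu^2/m^2$, with $\mu^2$ the mean squared mass of the two pions; the neglected term of the squared velocity, $(m_{\pi^\pm}^2-m_{\pi^0}^2)^2/t^2$, is about $4\times10^{-6}$. The GS denominator vanishes when
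\begin{equation}\label{eq:gs}
y=1+\frac{\tilde\Gamma}{m\sigma_1^3}\Big\{\frac2\pi\Big[(y-\epsilon)(H-H_1)-(y-1)\frac{\epsilon H_1+\sigma_1^2}{2}\Big]-i(y-\epsilon)\sigma\Big\},
\end{equation}
where $\sigma=(1-\epsilon/y)^{1/2}$, $H=\sigma\,{\rm artanh}\,\sigma$, and the index 1 denotes the value at $y=1$. The roots, which can be checked by substitution, and the poles $M-i\Gamma/2=m\sqrt y$ are given in Tab.~\ref{table:2}. The errors follow from the derivatives of Eq.~(\ref{eq:gs}),
\[
dM=1.03\,dm-0.18\,d\tilde\Gamma,\qquad d\Gamma=0.02\,dm+0.88\,d\tilde\Gamma,
\]
with $m$ and $\tilde\Gamma$ taken as uncorrelated. For the least favorable correlation the errors of the two differences would be $0.73$ and $0.93\unit{MeV}$.

\begin{table}[tb]
\caption{The averages of the GS parameters from Eqs.~(15)--(20) of \cite{DMZ}, and the $\rho(770)$ poles which follow from Eq.~(\ref{eq:gs}). Masses and widths are in MeV. The neutral values inherit the vacuum polarization convention of the fitted data.}
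\label{table:2}
\renewcommand{\tabcolsep}{0.6pc}
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{cccc}
\hline
Parameter & $\rho^0$ & $\rho^\pm$ & $\Delta$ ($\rho^\pm-\rho^0$)\\
\hline
$m$ & $774.93\pm0.12$ & $775.23\pm0.52$ & $0.30\pm0.53$\\
$\tilde\Gamma$ & $148.74\pm0.19$ & $149.32\pm1.02$ & $0.58\pm1.04$\\
$\epsilon$ & $0.129754$ & $0.125457$ & \\
$y$ & $0.95602-0.18091\,i$ & $0.95600-0.18163\,i$ & \\
\hline
$M_\rho$ & $761.05\pm0.13$ & $761.36\pm0.56$ & $0.31\pm0.58$\\
$\Gamma_\rho$ & $142.75\pm0.17$ & $143.37\pm0.90$ & $0.62\pm0.92$\\
\hline
\end{tabular}
\end{table}

\section{Results and conclusions}\label{sec:res}

Equations (\ref{eq:neutral}), (\ref{eq:main}) and (\ref{eq:log}) give the main result. Under the assumptions (i)--(iii), to first order in isospin breaking and for any width,
\begin{equation}\label{eq:ratio}
\frac{S_\tau(t)}{S_e(t)}-1=\frac{t_n^\pm-t_n^0}{t-t_n}+\beta(t_n)\ln(t-t_n)+\text{terms bounded as }t\to t_n .
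\end{equation}
The parameter difference of each triplet is thus the residue of a ratio of observables. It does not depend on the gauge or on the way in which radiative corrections are divided between $G_{\rm EM}$ and the FF. The only other unbounded term is fixed by $\alpha$, $m_\pi$ and $t_n$. With the $\rho$ pole of Tab.~\ref{table:2} and the charged $\rho'$ and $\rho''$ poles of \cite{Bartos},
\begin{equation}
10^3\,\beta(t_n)=3.7-0.4\,i,\qquad6.2-0.5\,i,\qquad7.3-0.5\,i\qquad(n=\rho,\rho',\rho'').
\end{equation}
The transformation (\ref{eq:hat}) removes this term for the whole family at once.

For the $\rho(770)$, the choice among the existing treatments of photons changes the fitted width by up to $0.8\unit{MeV}$ and the mass by $0.4\unit{MeV}$ in our example. These shifts are comparable with the experimental errors, and the first exceeds the whole width difference predicted in \cite{FLT}. Equation (\ref{eq:main}) eliminates this ambiguity. What remains is of order $(\alpha/\pi)\Gamma^2/M\approx0.06\unit{MeV}$, multiplied by structure-dependent coefficients and logarithms which we have not calculated. If the $G_{\rm EM}$ of \cite{CCHH1,CCHH2} is used with a pole model, it has to be multiplied in the peak region by $|1-t/t_\rho|^{2\alpha\kappa/\pi}$, up to a smooth factor. The same term is needed when that $G_{\rm EM}$ is used for the muon anomalous magnetic moment, but our argument does not fix the constant which accompanies it there.

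The resulting pole differences are
\begin{equation}
M_{\rho^\pm}-M_{\rho^0}=(0.31\pm0.58)\unit{MeV},\qquad
\Gamma_{\rho^\pm}-\Gamma_{\rho^0}=(0.62\pm0.92)\unit{MeV}.
\end{equation}
The splittings of several MeV reported in \cite{Bartos}, which are absent from the GS parameters of \cite{DMZ}, are therefore absent from the corresponding poles as well.

Our improvement concerns the definition of the differences and the theoretical error of their extraction. The experimental precision is still that of \cite{DMZ}, and so is the dependence on the parametrization: with the K\"uhn-Santamaria form its mass and width differences move by $0.61$ and $0.25\unit{MeV}$, which is not included in the errors above. For the $\rho'$ and $\rho''$ we obtain the relations (\ref{eq:hat}) and (\ref{eq:ratio}), but no new values of the differences. Those require more precise $\tau$ spectra above $1\unit{GeV}$.

\begin{thebibliography}{99}
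\bibitem{Bartos} E. Barto\v s, S. Dubni\v cka, A.-Z. Dubni\v ckov\'a, M. Fujikawa and H. Hayashii, arXiv:0910.2123.
\bibitem{DMZ} M. Davier, B. Malaescu and Z. Zhang, arXiv:2504.13789 (version of April 2025).
\bibitem{GS} G. J. Gounaris and J. J. Sakurai, Phys. Rev. Lett. {\bf 21}, 244 (1968).
\bibitem{HNR} F. Herren, F. Nouri and M. Reboud, arXiv:2611.16974.
\bibitem{FLT} F. V. Flores-Baez, G. L\'opez Castro and G. Toledo, arXiv:2510.02723.
\bibitem{BLR} A. Bashir, G. L\'opez-Castro and K. Raya, arXiv:2610.28506.
\bibitem{CEN} V. Cirigliano, G. Ecker and H. Neufeld, Phys. Lett. B {\bf 513}, 361 (2001); JHEP {\bf 08}, 002 (2002).
\bibitem{FFLT} F. Flores-Baez, A. Flores-Tlalpa, G. L\'opez Castro and G. Toledo S\'anchez, Phys. Rev. D {\bf 74}, 071301 (2006).
\bibitem{CCHH1} G. Colangelo, M. Cottini, M. Hoferichter and S. Holz, arXiv:2510.26871.
\bibitem{CCHH2} G. Colangelo, M. Cottini, M. Hoferichter and S. Holz, arXiv:2511.07507.
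\bibitem{FKM} V. S. Fadin, V. A. Khoze and A. D. Martin, Phys. Rev. D {\bf 49}, 2247 (1994).
\bibitem{MY} K. Melnikov and O. Yakovlev, arXiv:hep-ph/9501358.
\bibitem{BBC} W. Beenakker, F. A. Berends and A. P. Chapovsky, arXiv:hep-ph/9811481.
\bibitem{CKSS} A. P. Chapovsky, V. A. Khoze, A. Signer and W. J. Stirling, arXiv:hep-ph/0108190.
\bibitem{DS} S. Dittmaier and C. Schwan, arXiv:1511.01698.
\bibitem{Cahn} R. N. Cahn, Phys. Rev. D {\bf 36}, 2666 (1987).
\bibitem{LT} G. L\'opez Castro and G. Toledo S\'anchez, arXiv:hep-ph/9909405.
\bibitem{BS} M. Beneke and V. A. Smirnov, Nucl. Phys. B {\bf 522}, 321 (1998).
\bibitem{Low} F. E. Low, Phys. Rev. {\bf 110}, 974 (1958).
\end{thebibliography}

\end{document}
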